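\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nl}{\mathrm{(NL)}}
\newcommand{\ngt}{\mathrm{(NGT)}}

\title{\textsc{A sharp dynamical criterion for the absence \\ of general type actions on hyperbolic spaces}}
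\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that an extremely proximal group of homeomorphisms, generated by elements that are trivial on some open set, has a general type action on a hyperbolic space if and only if it admits a \emph{rigid annulus}. This replaces the sufficient criterion of Balasubramanya, Fournier-Facio and Genevois by a necessary and sufficient one, which assumes neither compactness nor transitivity on a basis. We then decide Property $\nl$ for all extremely proximal topological full groups and for all simple locally moving groups of the circle. In particular, all Stein--Thompson groups $T_{n_1,\ldots,n_k}$ and $V_{n_1,\ldots,n_k}$ are hereditary $\nl$. Finally, we exclude general type actions for all topological full groups with comparison and without finite orbits. Some hypothesis of this kind is necessary: we construct a minimal topological full group that surjects onto a non-abelian free group.
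\end{abstract}

\tableofcontents

\section{Introduction}

Isometric actions on hyperbolic spaces are a basic tool for studying a group, so it is natural to ask which groups admit no interesting ones. Higher rank lattices \cite{haettel} and Thompson's group $V$ \cite{genevois} are examples. Balasubramanya, Fournier-Facio and Genevois \cite{BFFG} began a systematic study of this question, based on the following notions.

\begin{definition}
A group is $\ngt$ if it has no action of general type on a hyperbolic space. It is $\nl$ if none of its elements is loxodromic in any action on a hyperbolic space, and \emph{hereditary} $\nl$ if the same is true of each subgroup of finite index.
\end{definition}

Their main result \cite[Theorem 5.1]{BFFG} is a sufficient condition for $\ngt$. It concerns groups acting on a compact Hausdorff space, and it requires a basis of open sets on which the action is doubly transitive, weakly triply transitive, and satisfies a gluing property. It leads to Property $\nl$ for many Thompson-like groups, and it also underlies the recent extension to abstract twisted Brin--Thompson groups \cite{FWZ}. The transitivity assumptions are restrictive: they already fail for the group $T_3$ \cite[Remark 5.33]{BFFG}. Yet they cannot simply be deleted, as the automorphism group of a regular tree shows. In this paper we find the exact condition.

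\subsection{A dynamical characterization}

Let $G$ be a group of homeomorphisms of an infinite Hausdorff space $X$. We call $G$ \emph{extremely proximal} if, for all non-empty open sets $U,V$, some $g\in G$ satisfies $g(X\setminus U)\subset V$. An element is \emph{local} if it is trivial on some non-empty open set, and $G^+$ is the normal subgroup generated by the local elements. The infinite groups covered by \cite[Theorem 5.1]{BFFG} are extremely proximal and satisfy $G=G^+$.

Following Bowditch \cite{bowditch}, an \emph{annulus} is a pair $\alpha=(A^-,A^+)$ of disjoint non-empty open sets, its \emph{sides}, whose union is not dense. Two annuli \emph{cross} if each side of one meets each side of the other. We write $(A^-,A^+)<(B^-,B^+)$ if $A^+\cup B^-=X$. A \emph{chain} $(A_1^-,A_1^+)<\cdots<(A_n^-,A_n^+)$ \emph{separates} $U$ from $V$ if $U\subset A_1^-$ and $V\subset A_n^+$.

\begin{definition}
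Let $\A$ be the set of $G$-translates of $(A^-,A^+)$ and of $(A^+,A^-)$. The annulus $(A^-,A^+)$ is \emph{rigid} if:
\begin{itemize}[noitemsep]
\item[] ($\mathbf{NC}$: No crossings) no two elements of $\A$ cross;
\item[] ($\mathbf{BC}$: Bounded chains) for all non-empty open sets $U,V$, there is a bound on the length of the chains in $\A$ that separate $U$ from $V$.
\end{itemize}
\end{definition}

The example to keep in mind is given by the boundaries of two distant half-trees in a regular tree.

\begin{theorem}\label{thm:main}
Let $G$ be an extremely proximal group of homeomorphisms of an infinite Hausdorff space. Then $G$ is $\ngt$ if and only if $G/G^+$ is $\ngt$ and there is no rigid annulus.

If there is a rigid annulus, then $G$ has an action on a hyperbolic space for which every non-trivial normal subgroup is of general type.
\end{theorem}

Thus for $G=G^+$, Property $\ngt$ is equivalent to a purely dynamical condition. The criterion of \cite{BFFG} follows quickly, and its triple transitivity assumption turns out to be redundant (Corollary \ref{cor:BFFG}).

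Annuli have been used before to build hyperbolic spaces, mostly from convergence-type actions \cite{bowditch,BF,sun,DZ}, and one direction of our proof is a variant of Bowditch's construction. The main new point is the converse: an \emph{arbitrary} general type action, with no assumed relation to $X$, yields a rigid annulus in $X$ unless $G^+$ is elliptic. This starts from the idea of exploiting commuting conjugates, as in \cite{genevois,BFFG}. Groups whose action on the limit set of a general type action has non-trivial local elements are studied, with different aims, by Rybak \cite{rybak}.

\subsection{From $\ngt$ to $\nl$}

If $G$ is extremely proximal and $G^+\neq1$, then $[G^+,G^+]$ is simple (Lemma \ref{lem:normal}). To show that it is $\nl$ we must also exclude quasimorphisms. One mild hypothesis does both jobs.

\begin{theorem}\label{thm:NL}
Let $G$ be an extremely proximal group of homeomorphisms of an infinite Hausdorff space $X$. Suppose that:
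\begin{itemize}
\item[$(\mathbf T)$] for all $x,y\in X$ and all non-empty open sets $U,V$, some $k\in G$ is trivial near $x$ and $y$ and satisfies $kU\cap V\neq\emptyset$.
\end{itemize}
Then $N=[G^+,G^+]$ is hereditary $\nl$, and $G$ is (hereditary) $\nl$ if and only if $G/N$ is.
\end{theorem}

\begin{corollary}\label{cor:cantor}
Every extremely proximal topological full group of the Cantor set is $\ngt$. It is $\nl$ if and only if it is hereditary $\nl$, if and only if its abelianization is torsion.
\end{corollary}

This covers all R\"over--Nekrashevych groups. It also shows that the groups $V_{n_1,\ldots,n_k}(r)$ and $V_\tau$ are hereditary $\nl$, as was expected in \cite[Remark 5.20]{BFFG}.

Condition $(\mathbf T)$ fails on the circle, where a new obstruction appears. A group of orientation-preserving homeomorphisms of the circle is \emph{locally moving} if, for every open arc $I$ and every $x\in I$, some element with compact support in $I$ moves $x$ (compare \cite{BMRT}). It \emph{lifts} if it is the isomorphic image of a group of lifts to $\R$.

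\begin{theorem}\label{thm:circle}
Let $G$ be a locally moving group of the circle. Then $G$ is $\ngt$ if and only if $G/G^+$ is. The simple group $N=[G^+,G^+]$ is always $\ngt$, and it is hereditary $\nl$ if and only if it does not lift.
\end{theorem}

\begin{corollary}\label{cor:stein}
Let $r\geq1$ and $n_1,\ldots,n_k\geq2$ be integers, with $k\geq 1$. The Stein--Thompson group $T_{n_1,\ldots,n_k}(r)$ is $\ngt$. It is hereditary $\nl$ if and only if $\gcd(r,n_1-1,\ldots,n_k-1)=1$. In particular, all the groups $T_n$ and $T_{n_1,\ldots,n_k}$, for which $r=1$, are hereditary $\nl$.
\end{corollary}

In \cite{BFFG} this was obtained for $T_2$ and for $T_{2,3,n_3,\ldots,n_k}$, and the other slopes were left open. Theorem \ref{thm:circle} also gives simple extremely proximal groups that are $\ngt$ but not $\nl$ (Example \ref{ex:lift}). So Theorem \ref{thm:main} does not characterize $\nl$, and we do not claim such a characterization for all extremely proximal groups.

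\subsection{Beyond extreme proximality}

One may hope that every minimal topological full group is $\ngt$. We prove that this holds for the subgroup generated by transpositions, and that it is false for the whole group. The terminology is recalled in Section \ref{s:full}.

\begin{theorem}\label{thm:full}
Let $G$ be a topological full group of the Cantor set without finite orbits, and let $S$ be the normal subgroup generated by the transpositions. Then $S$ is $\ngt$, and $G$ is $\ngt$ if and only if $G/S$ is. If the action has comparison, then $G$ is $\ngt$.
\end{theorem}

By a recent theorem of Glasner and Liu \cite{GL}, comparison holds for the full group of every Cantor action of a countably infinite amenable group.

\begin{theorem}\label{thm:free}
There is a countable topological full group that acts minimally on the Cantor set and surjects onto the free group $F_2$. In particular, it is not $\ngt$.
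\end{theorem}

The derived subgroup of this group surjects onto $[F_2,F_2]$, so it is not simple. Hence it differs from the alternating full group, which is always simple in the minimal case \cite{nekrashevych}. Nekrashevych left open the question of when these two subgroups agree, and we are not aware of an earlier example where they do not.

\paragraph{Outline of the paper.} Section \ref{s:prelim} collects background material. Theorem \ref{thm:main} is proved in Section \ref{s:main}. In Section \ref{s:NL} we turn to Property $\nl$ and treat the Cantor set and the circle. Theorems \ref{thm:full} and \ref{thm:free} are proved in Section \ref{s:full}.

\section{Preliminaries}\label{s:prelim}

\subsection{Actions on hyperbolic spaces}

Hyperbolic spaces $Y$ are geodesic, with $\delta$-slim triangles for some $\delta\geq1$, and actions on them are isometric. We write $\Lambda(H)\subset\partial Y$ for the limit set of a group $H$. It is empty exactly when $H$ is \emph{elliptic}, that is, has bounded orbits. An action is of \emph{general type} if there are two \emph{independent} loxodromics, meaning that they have disjoint pairs of endpoints. In that case the limit set is infinite and there is no finite orbit in $\partial Y$.

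We use the following standard facts, in which $K$ depends only on $\delta$; see \cite[III.H.1 and III.$\Gamma$.3.3]{BH} and \cite[Theorem 6.1.10 and Proposition 7.4.7]{DSU}.
\begin{enumerate}[label=(H\arabic*),noitemsep]
\item If $H$ is elliptic, then some point is moved at most $K$ by every element of $H$.
\item An isometry that moves both endpoints of a geodesic at most $R$ moves each of its points at most $2R+K$.
\item A group that fixes three points of $\partial Y$ is elliptic.
\item The set of points moved at most $R$ by each of two independent loxodromics is bounded.
\item If $H$ is of general type, then every non-empty open subset of $\Lambda(H)$ contains both endpoints of some loxodromic $g\in H$. Moreover, $g^n\to g^{+\infty}$ uniformly on every subset of $Y$ that does not accumulate at $g^{-\infty}$.
\end{enumerate}

\begin{lemma}\label{lem:commute}
Let $H,H'$ be groups of isometries of $Y$ that commute with each other. Then $H'$ fixes $\Lambda(H)$ pointwise. If both are elliptic, so is $HH'$. If neither is elliptic, then $\Lambda(H)=\Lambda(H')$, and this set has one or two points.
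\end{lemma}

\begin{proof}
An element of $H'$ moves all points of an $H$-orbit by the same amount, which gives the first two claims. If neither group is elliptic, then $|\Lambda(H)|\leq2$ by (H3). Let $\xi\in\Lambda(H)$, and choose $h_n\in H'$ with $d(o,h_no)\to\infty$. Since $h_n\xi=\xi$, the sum of Gromov products $(h_no,\xi)_o+(h_n^{-1}o,\xi)_o$ equals $d(o,h_no)$ up to a bounded error. So $\xi\in\Lambda(H')$, and we conclude by symmetry.
\end{proof}

We also need some general results from \cite{BFFG}.

\begin{proposition}[{\cite[Sections 2--4]{BFFG}}]\label{prop:basic}
Let $N$ be a normal subgroup of a group $G$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item The properties $\ngt$, $\nl$ and hereditary $\nl$ pass to quotients. If $N$ and $G/N$ have one of them, so does $G$.
\item If $G$ has a general type action in which $N$ is elliptic, then $G/N$ is not $\ngt$.
\item An $\nl$ group has no unbounded quasimorphism. An infinite simple $\ngt$ group without unbounded quasimorphisms is hereditary $\nl$.
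\item Abelian groups are $\ngt$. They are (hereditary) $\nl$ if and only if they are torsion.
\end{enumerate}
\end{proposition}

Every quasimorphism is at bounded distance from a homogeneous one. Homogeneous quasimorphisms are invariant under conjugation, are additive on commuting elements, and vanish if they are bounded \cite[Section 2.2]{scl}.

\subsection{Extremely proximal groups}

Let $G$ be extremely proximal on the infinite Hausdorff space $X$. Then $X$ has no isolated points, so every non-empty open set contains arbitrarily many disjoint ones. For an open set $U$, we write $\Fix(U)$ for the subgroup of elements that are trivial on $U$. If $U\cup V=X$, then $\Fix(U)$ and $\Fix(V)$ commute. The next two lemmas are known, see \cite{leboudec} and \cite{kotschick} respectively; we include their short proofs.

\begin{lemma}\label{lem:normal}
Every non-trivial normal subgroup of $G$ is extremely proximal and contains $N=[G^+,G^+]$. Suppose moreover that $G^+\neq1$. Then:
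\begin{enumerate}[label=(\arabic*),noitemsep]
\item for every local $a\in G$ and every non-empty open set $O$, some element of $N$ agrees with $a$ outside $O$;
\item $N$ is an infinite simple group, and $N^+=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\neq1$ be normal. Choose $h\in H$ and a non-empty open set $W$ with $hW\cap W=\emptyset$. If $g(X\setminus W)\subset V$, then $h_V=ghg^{-1}$ maps $X\setminus V$ into $V$. So for disjoint $U,V$, the element $h_Vh_U\in H$ maps $X\setminus U$ into $V$. Thus $H$ is extremely proximal. Given $a\in\Fix(U)$ and $b\in\Fix(V)$, some $H$-conjugate of $a$ is supported in $V$ and commutes with $b$. Hence $[a,b]\in H$, and $N\leq H$.

For (1), let $a\in\Fix(U)$, choose $g\in G^+$ with $g(X\setminus U)\subset O$, and take $a\cdot ga^{-1}g^{-1}$. If $a\neq1$ and $O$ is a non-dense subset of $U$, this element is local and non-trivial. So $N$ is extremely proximal and $N^+\neq1$. The same reasoning applied to $N$ shows that $[N^+,N^+]\neq1$. This subgroup is normal in $G$, so it equals $N$. Now the first statement, applied to $N$, shows that $N$ is simple. It is infinite because it is extremely proximal.
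\end{proof}

\begin{lemma}\label{lem:qm}
A homogeneous quasimorphism $q$ on $G$ is a homomorphism on $\Fix(U)$, for every non-empty open set $U$.
\end{lemma}

\begin{proof}
Let $a,b\in\Fix(U)$, and choose $g_1,\ldots,g_n$ such that the sets $g_i(X\setminus U)$ are disjoint. For $a'=\prod g_iag_i^{-1}$ and $b'=\prod g_ibg_i^{-1}$ we have $q(a'b')-q(a')-q(b')=n\,(q(ab)-q(a)-q(b))$. The left side is bounded independently of $n$.
\end{proof}

\section{A dynamical characterization of Property $\ngt$}\label{s:main}

In this section $G$ is an extremely proximal group of homeomorphisms of an infinite Hausdorff space $X$. The sides of annuli $\alpha_i,\beta_i$ are denoted by $A_i^\pm,B_i^\pm$. If $\alpha_1<\alpha_2$, then
\[A_1^-\subset X\setminus A_1^+\subset A_2^-\qquad\text{and}\qquad A_2^+\subset X\setminus A_2^-\subset A_1^+,\]
so the relation $<$ is transitive. For every annulus $\alpha$ there is $g\in G$ with $g(X\setminus A^-)\subset A^+$, and then $\alpha<g\alpha<g^2\alpha<\cdots$. In particular, arbitrarily long chains of translates of $\alpha$ exist.

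\subsection{From an action to a rigid annulus}

\begin{proposition}\label{prop:toannulus}
If $G$ has a general type action on a hyperbolic space $Y$ in which $G^+$ is not elliptic, then there is a rigid annulus.
\end{proposition}

We fix such an action. In this subsection, all open subsets of $X$ are taken to be non-empty.

\begin{lemma}[Fixators are elliptic]
For every open set $U$, the group $\Fix(U)$ is elliptic.
\end{lemma}

\begin{proof}
Suppose not, and let $U_1,U_2$ be translates of $U$. We show that $\Fix(U_1)$ and $\Fix(U_2)$ have the same limit set, of size one or two. This set is then $G$-invariant, which is a contradiction.

If $U_1\cap U_2\neq\emptyset$, choose a translate $U_3$ with $X\setminus U_3\subset U_1\cap U_2$. Then $\Fix(U_3)$ commutes with both groups, and Lemma \ref{lem:commute} applies. If $U_1\cap U_2=\emptyset$, choose a translate $U_3$ with $X\setminus U_3\subset U_1$. Then $\Fix(U_3)$ commutes with $\Fix(U_1)$, and $U_3$ meets $U_2$, so we are back in the first case.
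\end{proof}

Let $F_U\subset Y$ be the set of points moved at most $K$ by every element of $\Fix(U)$, and let $D_U$ be the union of all geodesics with endpoints in $F_U$. These sets are non-empty by (H1), they depend equivariantly on $U$, and they grow with $U$. Moreover,
\begin{equation}\label{eq:meet}
F_U\cap F_V\neq\emptyset\qquad\text{whenever}\quad U\cap V\neq\emptyset\quad\text{or}\quad U\cup V=X.
\end{equation}
In the first case the intersection contains $F_{U\cap V}$. In the second, $\Fix(U)$ and $\Fix(V)$ commute, so they generate an elliptic group.

\begin{lemma}[Choice of the annulus]
There is an annulus $\alpha=(A^-,A^+)$ with $d(D_{A^-},D_{A^+})>10\delta$.
\end{lemma}

\begin{proof}
Since $G^+$ is not elliptic, (H3) gives an open set $U$ and $h\in\Fix(U)$ acting non-trivially on $\Lambda(G)$. By (H5) there is a loxodromic $g$ such that $h$ moves both $g^{+\infty}$ and $g^{-\infty}$. By (H2), $h$ has bounded displacement on $D_U$, so $D_U$ accumulates at neither of these points. Hence $g^{\pm n}D_U\to g^{\pm\infty}$ uniformly, and $d(g^{-n}D_U,g^nD_U)>10\delta$ for large $n$. The sets $g^{-n}U$ and $g^nU$ are then disjoint by \eqref{eq:meet}. We shrink them so that their union is not dense.
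\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:toannulus}]
We check that $\alpha$ is rigid. Suppose that $\beta_1,\beta_2\in\A$ cross. By \eqref{eq:meet} there is a geodesic quadrilateral whose consecutive sides lie in $D_{B_1^-}$, $D_{B_2^+}$, $D_{B_1^+}$ and $D_{B_2^-}$. The first side lies in the $2\delta$-neighbourhood of the other three, and it is more than $10\delta$ away from the third. By connectedness, one of its points is within $2\delta$ of both the second and the fourth side. These two sides are more than $10\delta$ apart, a contradiction. This proves ($\mathbf{NC}$).

For ($\mathbf{BC}$), fix $u\in F_U$ and $v\in F_V$, and let $\alpha_1<\cdots<\alpha_n$ be a chain in $\A$ that separates $U$ from $V$. Put $p_0=u$ and $p_n=v$. For $0<i<n$, use \eqref{eq:meet} to choose $p_i\in F_{A_i^+}\cap F_{A_{i+1}^-}$. Choose $t_i\in[u,v]$ within $\delta$ of both $[u,p_i]$ and $[p_i,v]$, with $t_0=u$ and $t_n=v$.

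Since $u,p_{i-1}\in F_{A_i^-}$, the subsegment $[u,t_{i-1}]$ of $[u,v]$ lies in the $2\delta$-neighbourhood of $D_{A_i^-}$. Likewise $[t_i,v]$ lies in the $2\delta$-neighbourhood of $D_{A_i^+}$. These subsegments are therefore more than $6\delta$ apart, so $d(u,t_i)\geq d(u,t_{i-1})+1$. Hence $n\leq d(u,v)$.
\end{proof}

\subsection{From a rigid annulus to an action}

\begin{proposition}\label{prop:toaction}
If there is a rigid annulus, then $G$ has an action on a hyperbolic space for which every extremely proximal subgroup is of general type.
\end{proposition}

We follow Bowditch's idea \cite{bowditch} of measuring the distance between triples by chains of annuli. Our finiteness assumption concerns open sets instead of points, so we give a direct proof. Fix a rigid annulus $\alpha=(A^-,A^+)$. All chains below are in the corresponding set $\A$.

\begin{lemma}[Concatenation]\label{lem:concat}
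Let $\alpha_1<\alpha_2$ and $\beta_1<\beta_2$. If $A_2^-\cap B_1^-$, $A_2^+\cap B_1^-$ and $A_2^+\cap B_1^+$ are non-empty, then $\alpha_1<\beta_2$.
\end{lemma}

\begin{proof}
By ($\mathbf{NC}$), $A_2^-\cap B_1^+$ is empty. This set contains $(X\setminus A_1^+)\cap(X\setminus B_2^-)$.
\end{proof}

\begin{lemma}[Finiteness]\label{lem:finite}
Let $\beta,\beta'\in\A$. There is a bound on the length of the chains $\alpha_1<\cdots<\alpha_n$ such that $A_1^-$ meets both sides of $\beta$ and $A_n^+$ meets both sides of $\beta'$.
\end{lemma}

\begin{proof}
Assume $n\geq3$. By ($\mathbf{NC}$), $A_1^+$ misses a side of $\beta$, and this side then lies in $A_2^-$. Similarly, a side of $\beta'$ lies in $A_{n-1}^+$. Now apply ($\mathbf{BC}$).
\end{proof}

Let $\Theta$ be the set of three-point subsets of $X$ in which any two points lie on opposite sides of some element of $\A$. It is non-empty: take $x\in A^-$, $y\in A^+$ and $k\in G$ with $k(A^-\cup A^+)\subset A^+$, and consider $\{x,kx,ky\}$. By extreme proximality, every non-empty open set contains an element of $\Theta$.

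We say that a set \emph{holds} $a\in\Theta$ if it contains at least two points of $a$. Two sets that hold $a$ must intersect, and if two sets cover $X$ then one of them holds $a$. For $a,b,c\in\Theta$, let $[a|b]$ be the maximal length of a chain $\alpha_1<\cdots<\alpha_n$ such that $A_1^-$ holds $a$ and $A_n^+$ holds $b$, or $0$ if there is no such chain. Define $[a|bc]=[bc|a]$ in the same way, requiring $A_n^+$ to hold both $b$ and $c$. These numbers are finite by Lemma \ref{lem:finite}. Also $[a|b]=[b|a]$ and $[a|a]=0$.

\begin{lemma}[Hyperbolicity]\label{lem:hyp}
For all $a,b,c,e\in\Theta$:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $[a|bc]+[ac|b]-2\leq[a|b]\leq[a|bc]+[ac|b]+1$;
\item $[a|bc]\geq\min\{[a|be],[a|ce]\}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a chain realizing $[a|b]$. Let $i$ be the last index such that $A_i^+$ holds $c$, or $i=0$ if there is none. Then $A_j^-$ holds $c$ for all $j\geq i+2$, which gives the upper bound.

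For the lower bound, take chains $\alpha_1<\cdots<\alpha_n$ and $\beta_1<\cdots<\beta_m$ realizing $[a|bc]$ and $[ac|b]$. We may assume $n,m\geq2$. The triples $a,c,b$ show, in this order, that $A_n^-\cap B_1^-$, $A_n^+\cap B_1^-$ and $A_n^+\cap B_1^+$ are non-empty. By Lemma \ref{lem:concat}, $\alpha_1<\cdots<\alpha_{n-1}<\beta_2<\cdots<\beta_m$ is a chain.

(2) Let $n\geq2$ be the minimum, and take chains $(\alpha_i)$ and $(\beta_i)$ of length $n$ as in the definitions of $[a|be]$ and $[a|ce]$. We are done if $A_{n-1}^+$ holds $c$ or if $B_{n-1}^+$ holds $b$. Otherwise $A_n^-$ holds $c$ and $B_n^-$ holds $b$. Then $a,b,c,e$ show that $\alpha_n$ and $\beta_n$ cross, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:toaction}]
Put $d(a,b)=[a|b]+1$ for $a\neq b$. By the upper bound in Lemma \ref{lem:hyp}(1), this is a $G$-invariant metric on $\Theta$. Applying (1) to all three pairs in $\{a,b,c\}$ shows that the Gromov product $(b,c)_a$ equals $[a|bc]$ up to a universal error. So (2) says that $\Theta$ satisfies Gromov's four-point condition. By \cite[Propositions 1.3 and 3.7]{lang}, such a space embeds isometrically in a geodesic hyperbolic space $Y$, its injective hull, and its isometry group acts on $Y$ compatibly.

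Let $H\leq G$ be extremely proximal, and choose $g\in H$ with $\alpha<g\alpha$. Take $a,b\in\Theta$ with $a\subset A^-$ and $b\subset A^+$. Then $d(a,g^nb)\geq n$, so $g$ is loxodromic. Its endpoints are the limits of the triples $g^{-n}a\subset A^-$ and $g^nb\subset A^+$.

Choose $k_\pm\in H$ with $k_\pm(A^-\cup A^+)\subset A^\pm$. Both endpoints of $k_\pm gk_\pm^{-1}$ are limits of triples contained in $A^\pm$. By Lemma \ref{lem:finite}, $[a|c_-c_+]$ is bounded as $c_-\subset A^-$ and $c_+\subset A^+$ vary in $\Theta$. So these two loxodromics are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last statement follows from Proposition \ref{prop:toaction} and Lemma \ref{lem:normal}. So if $G$ is $\ngt$, there is no rigid annulus, and of course $G/G^+$ is $\ngt$. Conversely, suppose that $G$ has a general type action. If $G^+$ is elliptic, then $G/G^+$ is not $\ngt$ by Proposition \ref{prop:basic}(2). Otherwise Proposition \ref{prop:toannulus} gives a rigid annulus.
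\end{proof}

\subsection{Double transitivity}

A very weak form of double transitivity already excludes rigid annuli.

\begin{lemma}\label{lem:double}
Suppose that there are non-empty open sets $I,J$ with the following property: for all non-empty open sets $U,V$, some $g\in G$ satisfies $gI\subset U$ and $gJ\subset V$. Then there is no rigid annulus.
\end{lemma}

\begin{proof}
Every chain has a translate that separates $I$ from $J$, so ($\mathbf{BC}$) fails.
\end{proof}

We can now compare with \cite[Theorem 5.1]{BFFG}. For a family $\I$ of open sets, $\I^{(n)}$ denotes the set of $n$-tuples in $\I$ with disjoint closures and non-dense union.

\begin{corollary}\label{cor:BFFG}
Let $G$ be a group of homeomorphisms of a compact Hausdorff space $X$, and let $\I$ be an invariant basis of non-empty, non-dense open sets. Suppose that:
\begin{itemize}[noitemsep]
\item[$(\mathbf C)$] the complement of each member of $\I$ is contained in a member of $\I$;
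\item[$(2\mathbf T)$] $G$ is transitive on $\I^{(2)}$;
\item[$(\mathbf L)$] whenever $(I,J,J')\in\I^{(3)}$, $gI=I$ and $hJ=J$, some element of $G$ agrees with $g$ on $I$, with $h$ on $J$, and with the identity on $J'$.
\end{itemize}
Then $G$ is $\ngt$.
\end{corollary}

\begin{proof}
We may assume that $X$ is infinite. It has no isolated point, since otherwise $(2\mathbf T)$ would map a neighbourhood of an accumulation point onto a singleton. So every member of $\I$ extends to an element of $\I^{(3)}$, and $G$ is transitive on $\I$. With $(\mathbf C)$ this gives extreme proximality. By $(2\mathbf T)$ and Lemma \ref{lem:double}, there is no rigid annulus.

It remains to see that $G=G^+$. If $h$ preserves some $I\in\I$, then $(\mathbf L)$ gives a local element $b$ that agrees with $h$ on $I$, so $h=b\cdot b^{-1}h\in G^+$. For any $g\in G$, choose $I,J$ with $(I,J),(gI,J)\in\I^{(2)}$, and $h$ with $(hI,hJ)=(gI,J)$. Then $h$ preserves $J$ and $h^{-1}g$ preserves $I$, so $g\in G^+$.
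\end{proof}

\begin{remark}
This is \cite[Theorem 5.1]{BFFG} without the hypothesis $(3\mathbf T)$. The tree in \cite[Example 5.2]{BFFG}, which is offered as evidence that such a hypothesis is needed, does not satisfy $(2\mathbf T)$: no automorphism takes the boundary of one half-tree onto the union of the boundaries of two distant ones.
\end{remark}

\section{From $\ngt$ to $\nl$}\label{s:NL}

\subsection{Proof of Theorem \ref{thm:NL}}

Condition $(\mathbf T)$ implies that $G^+\neq1$. It passes to $N$: if $k$ is as in $(\mathbf T)$ and $z\in U\cap k^{-1}V$, apply Lemma \ref{lem:normal}(1) to $k$ and a set $O$ whose closure misses $x,y,z$. By Lemma \ref{lem:normal} and Proposition \ref{prop:basic}(1), we may therefore assume that $G=N=G^+$ is simple. By Theorem \ref{thm:main} and Proposition \ref{prop:basic}(3), the following two lemmas complete the proof.

\begin{lemma}
There is no rigid annulus.
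\end{lemma}

\begin{proof}
Otherwise, take a chain $\alpha_1<\alpha_2<\alpha_3$ of translates of one. By $(\mathbf T)$ there is $k\in G$ that is trivial on non-empty open sets $U\subset A_1^-$ and $V\subset A_3^+$ and satisfies $kA_1^-\cap A_3^+\neq\emptyset$. We also have $U\subset A_3^-\cap kA_1^-$ and $V\subset A_3^+\cap kA_1^+$. Lemma \ref{lem:concat}, applied to $\alpha_2<\alpha_3$ and $k\alpha_1<k\alpha_2$, gives $\alpha_2<k\alpha_2$. So the chains $\alpha_2<k\alpha_2<\cdots<k^n\alpha_2$ separate $U$ from $V$ for all $n$, against ($\mathbf{BC}$).
\end{proof}

\begin{lemma}
Every homogeneous quasimorphism $q$ on $G$ vanishes.
\end{lemma}

\begin{proof}
For a local element $a$, put $\hat a=(a,q(a))\in G\times\R$. The map $a\mapsto\hat a$ is equivariant under conjugation, and by Lemma \ref{lem:qm} it is a homomorphism on each $\Fix(U)$. Fix $x\in X$, and let $L$ be the subgroup $\{\hat a: a\text{ is trivial near }x\}$.

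Let $a\in\Fix(U)$ and $b\in\Fix(V)$ be local. Choose $k$ trivial near $x$ and $ax$, with $kU\cap V\neq\emptyset$, and put $a'=kak^{-1}$. Then $\hat a'=\hat a\cdot\widehat{a^{-1}ka}\cdot\hat k^{-1}\in\hat aL$. Since $a'$ and $b$ are both trivial on $kU\cap V$, we get $\hat b\hat aL=\widehat{ba'}L$.

By induction, every element of the group $E$ generated by the $\hat a$ is a product of two generators. The homogeneous quasimorphism $(g,t)\mapsto q(g)-t$ vanishes on the generators, so it is bounded on $E$, and hence zero on $E$. Thus $E$ is contained in the graph of $q$. Since $E$ surjects onto $G$, the map $q$ is a homomorphism, and it vanishes because $G$ is perfect.
\end{proof}

\subsection{Groups acting on Cantor sets}

A group $G$ of homeomorphisms of the Cantor set is a \emph{topological full group} if it contains every homeomorphism that locally agrees with elements of $G$. If $A$ is clopen, $g\in G$ and $gA\cap A=\emptyset$, then $G$ contains the \emph{transposition} that equals $g$ on $A$, equals $g^{-1}$ on $gA$, and is trivial elsewhere.

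\begin{proof}[Proof of Corollary \ref{cor:cantor}]
Given $x,y,U,V$, choose disjoint non-empty clopen sets $A\subset U$ and $B\subset V$ that miss $x$ and $y$. Some element maps $A$ into $B$, and the corresponding transposition verifies $(\mathbf T)$.

Given $g\neq1$, choose a non-empty clopen set $A$ with $gA\cap A=\emptyset$ and $A\cup gA\neq X$, and let $t$ be the corresponding transposition. Both $t$ and $tg$ are local, so $G=G^+$. Thus $G/N$ is the abelianization of $G$, and we conclude by Theorem \ref{thm:NL} and Proposition \ref{prop:basic}.
\end{proof}

For these groups, one could also exclude quasimorphisms on $N$ by the uniform simplicity theorem of \cite{GG}, as is done in \cite{BFFG}.

\begin{example}[R\"over--Nekrashevych groups]
The group $V_n(H)$ is a topological full group that contains $V_n$, so it is extremely proximal. Hence it is $\nl$ exactly when its abelianization is torsion.
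\end{example}

\begin{example}[Stein groups]\label{ex:stein}
Let $P\neq1$ be a countable subgroup of $\R_{>0}$, let $A\subset\R$ be a countable $\Z[P]$-submodule, and let $r\in A$ be positive. Stein's group $V(r,A,P)$ consists of the right-continuous piecewise affine bijections of $\R/r\Z$ that preserve $A/r\Z$, have finitely many breakpoints, all in $A/r\Z$, and have slopes in $P$ \cite{stein}. Its continuous elements form the group $T(r,A,P)$.

Doubling each point of $A/r\Z$ turns the circle into a Cantor set, on which $V(r,A,P)$ is a topological full group; see \cite{tanner}. It is extremely proximal, because $T(r,A,P)$ is extremely proximal on the circle (Lemmas \ref{lem:moving} and \ref{lem:stein} below). So Corollary \ref{cor:cantor} applies.

The groups $V_{n_1,\ldots,n_k}(r)$ and $T_{n_1,\ldots,n_k}(r)$ correspond to $P=\langle n_1,\ldots,n_k\rangle$ and $A=\Z[1/n_1\cdots n_k]$. The group $V_\tau$ corresponds to $P=\langle\tau\rangle$, $A=\Z[\tau]$ and $r=1$, where $\tau=(\sqrt5-1)/2$. Since $V_{n_1,\ldots,n_k}(r)$ and $V_\tau$ have finite abelianization \cite{stein,BNR}, they are hereditary $\nl$.
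\end{example}

\subsection{Groups acting on the circle}

For a group $G$ acting on the circle and an open arc $I$, possibly the complement of a point, $G_I$ denotes the subgroup of elements with compact support in $I$.

\begin{lemma}\label{lem:moving}
Let $G$ be locally moving. Then $G_I$ can map every compact subset of $I$ into any open subarc of $I$. Moreover, $G$ is extremely proximal and has no rigid annulus.
\end{lemma}

\begin{proof}
Suppose that some $G_I$-orbit is not dense in $I$, and let $x\in I$ be an endpoint of a gap in its closure. An element with small support that moves $x$, or its inverse, moves $x$ into the gap. This is absurd, so all orbits are dense.

Now let $[x,y]\subset I$ and let $V\subset I$ be an open arc. We first move $x$ into $V$. We then move the image of $y$ into $V$, by an element supported in the part of $I$ to the right of the image of $x$. This proves the first claim. Taking $I$ to be the complement of a point gives extreme proximality.

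Finally, let $I,J$ be arcs with disjoint closures, and let $U,V$ be disjoint open arcs. Choose $g$ with $g\overline I\subset U$, and then move $g\overline J$ into $V$ by an element supported in the complement of $g\overline I$. So Lemma \ref{lem:double} applies.
\end{proof}

The next argument shows that the translation number is the only possible source of quasimorphisms. For highly transitive groups, results of this kind appear in \cite{zhuang,FL}.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
By Lemma \ref{lem:normal}(1), $N$ is again locally moving. So the claims about $\ngt$ follow from Lemma \ref{lem:moving} and Theorem \ref{thm:main}.

Identify the circle with $\R/\Z$. Let $\widetilde N$ be the group of all lifts of elements of $N$, and let $\tau(\tilde g)=\lim\tilde g^n(0)/n$ be the translation number. It is a homogeneous quasimorphism, and $|\tau(\tilde g)-\tilde g(0)|\leq 1$. If $N$ lifts, then the orbit of $0$ under the lifted group is unbounded, because $N$ has no global fixed point. So $\tau$ gives an unbounded quasimorphism on $N$, and $N$ is not $\nl$.

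Suppose that $N$ does not lift, and let $q$ be a homogeneous quasimorphism on $N$. By Proposition \ref{prop:basic}(3), it suffices to show that $q=0$. A local element $a$ has a unique lift $\tilde a$ with fixed points, and we put $\hat a=(\tilde a,q(a))\in\widetilde N\times\R$. As before, $a\mapsto\hat a$ is equivariant under conjugation and is a homomorphism on each $\Fix(U)$. Let
\[L=\{\hat a:a\text{ is trivial near }0\},\qquad\Omega=(\widetilde N\times\R)/L.\]
The \emph{position} of a coset $\omega=(\tilde g,t)L$ is $x(\omega)=\tilde g(0)\in\R$. If $a$ is trivial near the image of $x(\omega)$, then $\hat a\omega=\omega$. We identify intervals of length less than $1$ with their images in the circle.

Call $\omega,\omega'$ \emph{adjacent} if $|x(\omega)-x(\omega')|<1/4$ and $\omega'=\hat a\omega$ for some $a\in N_J$, where $J$ is an open interval of length less than $1$ containing both positions. We claim that any other such interval $J'$ may be used in place of $J$. Let $Q$ be the closed interval between the two positions. By Lemma \ref{lem:moving}, applied to both components of $J\setminus Q$, some $k\in N_J$ is trivial near $Q$ and maps the support of $a$ into a compact subset of $J'$. Since $\hat k$ fixes $\omega$ and $\omega'$, the element $kak^{-1}\in N_{J'}$ proves the claim.

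It follows that two cosets with a common neighbour are adjacent as soon as their positions differ by less than $1/4$. So along a shortest path $\omega_0,\ldots,\omega_n$ we have $|x(\omega_{i+1})-x(\omega_{i-1})|\geq1/4$. The positions are therefore monotone, and $n\leq8|x(\omega_n)-x(\omega_0)|+1$.

Let $E$ be generated by the elements $\hat a$, where $a\in N_J$ for some $J$ of length less than $1/4$. The image of $E$ in $N$ is locally moving, hence extremely proximal. So it contains all local elements, and it equals $N$. Each generator of $E$ sends each coset to itself or to a neighbour. Hence for every $\gamma=(\tilde g,t)\in E$ there is a path from $L$ to $\gamma L$, and by the previous paragraph $\gamma$ is a product of at most $8|\tilde g(0)|+2$ elements of the form $\hat a$.

The homogeneous quasimorphism $p(\tilde g,t)=q(g)-t$ vanishes on all $\hat a$. If $D$ is its defect, we obtain $|p(\gamma)|\leq D(8|\tilde g(0)|+1)$. Passing to powers gives $|p|\leq8D|\tau|$ on $E$. We deduce that $p=c\tau$ on $E$ for some constant $c$. This is clear if $\tau$ vanishes on $E$. Otherwise, fix $\gamma_0\in E$ with $\tau(\gamma_0)\neq0$ and put $c=p(\gamma_0)/\tau(\gamma_0)$. Every element of $E$ has the form $\gamma_0^m\gamma$ with $|\tau(\gamma)|$ uniformly bounded, so $p-c\tau$ is bounded on $E$, and hence zero.

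Finally, $[E,E]$ lies in $\widetilde N\times\{0\}$ and surjects onto the perfect group $N$. On this subgroup we have $q(g)=c\tau(\tilde g)$. As $N$ does not lift, it contains a non-trivial integer translation. So $c=0$ and $q=0$.
\end{proof}

We apply this to the groups $T=T(r,A,P)$ of Example \ref{ex:stein}. Let $IA$ be the subgroup of $A$ generated by the elements $(p-1)a$, with $p\in P$ and $a\in A$. For $p\in P$ and small $a>0$ and $b\geq0$ in $A$, let $f_{p,a,b}\in T^+$ have slopes $p,1,p^{-1}$ on consecutive arcs of lengths $a,b,pa$ starting at $0$, and be trivial elsewhere.

\begin{lemma}\label{lem:stein}
The group $T$ is locally moving, and $T/T^+$ is a quotient of $A/(IA+r\Z)$. In particular, $T$ is $\ngt$.
\end{lemma}

\begin{proof}
The group $A$ is dense, and the conjugates of the $f_{p,a,b}$ by rotations show that $T$ is locally moving. Multiplying any $g\in T$ by a suitable such conjugate, we obtain an element that agrees with a rotation on some arc. So $T/T^+$ is a quotient of the rotation group $A/r\Z$. For $b>0$, the element $f_{p,a,b}$ agrees on an arc with the rotation by $(p-1)a$, so this rotation lies in $T^+$. The last claim follows from Theorem \ref{thm:circle}.
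\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stein}]
Here $A/(IA+r\Z)=\Z/d\Z$, where $d=\gcd(r,n_1-1,\ldots,n_k-1)$. Write $n=n_1$.

Suppose that $d>1$. For $g\in T$, the class of $g(x)-x$ in $\Z/d\Z$ does not depend on $x\in A/r\Z$. So the elements that preserve every class form a subgroup of finite index. On this subgroup,
\[g\mapsto\sum_{x\equiv1}\log\frac{g'(x^+)}{g'(x^-)}\]
is a homomorphism. For small $a\equiv1$, the breakpoints of $f_{n,a,0}$ have classes $0,1,2$, and its image is $-2\log n$. Hence $T$ is not hereditary $\nl$.

Suppose that $d=1$, so that $T=T^+$. We claim that every homomorphism $\chi:T\to\R$ vanishes. Consider the groupoid of piecewise affine homeomorphisms, with data in $A$ and $P$, between those circles $\R/\ell\Z$ that admit such a map from $\R/r\Z$. Choosing one such map for each $\ell$, we extend $\chi$ additively to this groupoid. Rotations have finite order, so $\chi$ vanishes on them. Hence, for a map that stretches one arc of length $a$ by a factor $p$ and is isometric elsewhere, the value of $\chi$ depends only on $\ell$, $a$ and $p$.

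Cut the circle at points of $A/r\Z$ into arcs on which $g\in T$ is affine. Up to a rotation, $g$ is obtained by stretching these arcs one at a time, in any order we like. So $\chi(g)$ depends only on the multiset of pairs (length, slope) of the arcs.

Now let $g$ be supported in a short arc $[0,b]$ with $b\in A$. Let $g'$ be the product of $n$ copies of $g$, each rescaled by $1/n$, placed side by side in $[0,b]$. Cutting each affine piece of $g$ in $[0,b]$ into $n$ equal parts shows that $\chi(g')=\chi(g)$. On the other hand, each copy is conjugate to $g$, by $f_{1/n,b,0}$ followed by a rotation. So $\chi(g')=n\chi(g)$, and $\chi(g)=0$. Every local element is conjugate to such a $g$, which proves the claim.

The group $T$ is finitely generated \cite{stein}, so $N=[T,T]$ has finite index. Therefore $N$ contains a non-trivial rotation, which has finite order, and $N$ cannot lift. By Theorem \ref{thm:circle} and Proposition \ref{prop:basic}(1), $T$ is hereditary $\nl$.
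\end{proof}

\begin{example}[A simple group that is $\ngt$ but not $\nl$]\label{ex:lift}
Let $t>1$ be transcendental and let $T=T(1,\Z[t^{\pm1}],\langle t\rangle)$. Then $A/IA=\Z$, and $\tilde g\mapsto\tilde g(0)+IA$ is a homomorphism on the group of lifts that sends the unit translation to $1$. Its kernel maps isomorphically onto $T$. So $T$ lifts, and the simple group $[T^+,T^+]$ is $\ngt$ but not $\nl$. Finitely generated simple groups of the circle that lift were constructed in \cite{HLR}.
\end{example}

\section{Beyond extreme proximality}\label{s:full}

\subsection{Groups generated by transpositions}

Let $G$ be a topological full group of the Cantor set $X$, without finite orbits, and let $S$ be generated by its transpositions. This is the symmetric full group of \cite{nekrashevych}. The action has \emph{comparison} if some element of $G$ maps $A$ into $B$ whenever $A,B$ are disjoint non-empty clopen sets with $\mu(A)<\mu(B)$ for every invariant probability measure $\mu$.

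A clopen set $M$ is \emph{small} if there are transpositions $t_2,t_3$ such that $M$, $t_2M$ and $t_3M$ are pairwise disjoint. A \emph{$2$-cover} is a finite family of clopen sets such that any two points of $X$ lie in a common member. Given a $2$-cover, every transposition is a product of transpositions, one supported in each member.

Since orbits are infinite, any two points lie in a small set. By compactness of $X\times X$, there is a $2$-cover $W_1,\ldots,W_n$ by small sets, which we fix.

\begin{lemma}\label{lem:fragment}
Every $g\in G$ is the product of an element supported in a small set and at most $2n+2$ transpositions.
\end{lemma}

\begin{proof}
We use the usual marker lemma. If $g$ has no cycle of length less than $k$ and $W$ is clopen, then there is a clopen set $A\subset W$ such that $A\cap g^iA=\emptyset$ for $0<i<k$ and $W\subset\bigcup_{|i|<k}g^iA$. To see this, cut $W$ into clopen pieces that have the first property, and build $A$ greedily, one piece at a time.

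We first remove the cycles of length $k$, for $k=1$ and then for $k=2$. Suppose that $g$ has no shorter cycles, and let $W$ be one of the $W_j$. Apply the marker lemma to $\bigcap_{|i|\leq2}g^iW$. The resulting set $A$ meets every $k$-cycle contained in $W$. Choose a transposition $t$ with $tW\cap W=\emptyset$, let $s$ be the transposition that agrees with $t$ on $A\cup tA$, and put $g'=gs$.

We check that no $g'$-cycle of length $j\leq k$ meets $A\cup tA$. If $x\in tA$, then $g'^jx=g^jtx\in W$, so $g'^jx\neq x$. If $x\in A$ and $g'^jx=x$, then $gtx=g'x=g'^{\,1-j}x=g^{1-j}x$. This gives $tx=g^{-j}x\in W$, which is false. So every $g'$-cycle of length at most $k$ is a $g$-cycle that is not contained in $W$. After $2n$ such steps, we may assume that $g$ has no cycle of length $1$ or $2$.

Now apply the marker lemma with $k=3$ and $W=X$. We obtain a small set $M$ that every $g$-orbit visits with bounded gaps. Let $g_M\in G$ be the first return map to $M$, extended by the identity. Then $g_M^{-1}g$ cyclically permutes the levels of finitely many clopen towers, so it is a product of two transpositions.
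\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Suppose that $S$ has a general type action on $Y$. Fix $o\in Y$ and write $|h|=d(o,ho)$. Let $M$ be small, with disjoint translates $M_i=t_iM$ for $i=1,2,3$, where $t_1=1$. Let $S_{M_i}$ be the subgroup of $S$ supported in $M_i$. The complements of the $M_i$ form a $2$-cover, so:
\begin{itemize}
\item[$(*)$] every transposition is a product $s_1s_2s_3$ of transpositions, where $s_i$ commutes with $S_{M_i}$.
\end{itemize}
The groups $S_{M_i}$ are conjugate in $S$ and commute with each other. If they were not elliptic, then by Lemma \ref{lem:commute} and $(*)$ they would share a finite limit set fixed by $S$, which is impossible. So $S_M$ is elliptic for every small $M$. Applying this to $W_1,\ldots,W_n$, we find $C$ such that $|t|\leq C$ for all transpositions $t$.

We now bound $|h|$ for $h\in S_M$, independently of the small set $M$. Put $h_i=t_iht_i$, so that $|h_i|$ is within $2C$ of $|h|$. By Lemma \ref{lem:commute} and (H1), some point $z$ is moved at most $K$ by $h_1$, $h_2$ and $h_3$. The Gromov product $(h_io,z)_o$ is then within $K/2$ of $|h_i|/2$. So the midpoint $m_i$ of $[o,h_io]$ is close to the point of $[o,z]$ at distance about $|h|/2$ from $o$. Thus the distances between $m_1,m_2,m_3$ are bounded in terms of $C$ and $\delta$.

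A transposition that commutes with $h_i$ moves both $o$ and $h_io$ at most $C$, so it moves $m_i$ at most $2C+K$. By $(*)$, every transposition moves $m_1$ by an amount bounded in terms of $C$ and $\delta$. Fix two independent loxodromics in $S$ and write them as products of transpositions. Then (H4) confines $m_1$ to a bounded set that depends on neither $h$ nor $M$. Hence $|h|=2d(o,m_1)$ is uniformly bounded.

By Lemma \ref{lem:fragment}, $S$ has bounded orbits, a contradiction. So $S$ is $\ngt$, and by Proposition \ref{prop:basic}(1), $G$ is $\ngt$ if and only if $G/S$ is.

Suppose finally that comparison holds. If there is no invariant probability measure, then $G$ is extremely proximal and Corollary \ref{cor:cantor} applies. Otherwise we show that $G/S$ is abelian. By Lemma \ref{lem:fragment}, any two classes are represented by elements $g,h$ supported in small sets $M,M'$. Small sets have measure at most $1/3$, so every invariant probability measure satisfies
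\[\mu(X\setminus(M\cup M'))\geq\tfrac13+\mu(M\cap M').\]
Hence there is a transposition $t$ that exchanges $M\cap M'$ with a subset of $X\setminus(M\cup M')$. Then $tM\cap M'=\emptyset$, so $tgt$ commutes with $h$.
\end{proof}

\begin{remark}
The group $S$ need not be $\nl$. Let $\Z/3\Z*\Z/3\Z$ act on its profinite completion, with Haar measure $\mu$, and let $\varphi$ be an unbounded quasimorphism on it. For $g$ in the full group, define $c(g,x)$ by $gx=c(g,x)x$. As in the averaging construction of \cite{GaGh}, $g\mapsto\int\varphi(c(g,x))\,d\mu(x)$ is a quasimorphism that extends $\varphi$. It is unbounded on $S$, since both generators are products of two transpositions.
\end{remark}

\subsection{A minimal full group with a free quotient}

We build the action of Theorem \ref{thm:free} as a limit of finite models. The refinement step below is inspired by the construction of Ara and Exel for separated graphs \cite{AE}, and the minimax used to undo it is a one-move version of the games of Marks \cite{marks}. Minimal Cantor actions without comparison were first constructed by Boldrini and Prasad \cite{BP}.

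\begin{definition}
A \emph{model} $\M$ has finitely many vertices, finitely many \emph{in-ports} and \emph{out-ports} at each vertex, and finitely many edges, each running from an out-port to an in-port. Vertices and edges have positive rational weights $\mu$. The vertices have total weight $1$, and the edges at any port of a vertex $v$ have total weight $\mu(v)$.

A \emph{star} $s$ at $v$ is a choice of one edge $s(\pi)$ at each port $\pi$ of $v$. A \emph{block} is a complete bipartite family of edges from a set of out-ports to a set of in-ports, such that these ports carry no other edges.
\end{definition}

We pass from $\M$ to a new model $\M'$ by one of two operations.

\emph{Refinement.} The vertices of $\M'$ are the stars of $\M$. A star $s$ at $v$ has a copy of each port of $v$, and has weight $\mu(v)\prod_\pi\big(\mu(s(\pi))/\mu(v)\big)$. An edge $e$ from $\pi$ to $\pi'$ is replaced by a block \emph{over} $e$. This block joins the copy of $\pi$ at each star $s$ with $s(\pi)=e$ to the copy of $\pi'$ at each star $s'$ with $s'(\pi')=e$, by an edge of weight $\mu(s)\mu(s')/\mu(e)$. The stars with $s(\pi)=e$ have total weight $\mu(e)$, so $\M'$ is a model.

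\emph{Linking.} Choose an integer $L\geq2$ such that all $n_v=L/\mu(v)$ are integers. For each ordered pair $(v,w)$ of vertices, including $v=w$, add $n_v$ out-ports at $v$ and $n_w$ in-ports at $w$. Join them by a block $B_{vw}$ whose edges have weight $\mu(v)\mu(w)/L$.

\medskip

Let $C(\M)$ be the group of integer-valued functions on the edges. We regard it as a subgroup of $C(\M')$, by pulling back in a refinement and extending by zero in a linking. The \emph{value} of a function $c$ on a block $B$ is
\[\val_B(c)=\min_{\pi}\ \max_{e\text{ at }\pi}c(e),\]
where $\pi$ ranges over the out-ports of $B$. Since $B$ is complete bipartite,
\begin{equation}\label{eq:minimax}
\min_{e\text{ at }\pi'}c(e)\leq\val_B(c)\leq\max_{e\text{ at }\pi}c(e)\qquad\text{for every in-port $\pi'$ and out-port $\pi$ of $B$.}
\end{equation}
Define $\rho:C(\M')\to C(\M)$ as follows. In a refinement, $\rho(c)(e)$ is the value of $c$ on the block over $e$. In a linking, $\rho$ is restriction. In both cases $\rho$ is monotone, fixes $C(\M)$, and satisfies $\rho(c+z)=\rho(c)+z$ for $z\in C(\M)$.

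An \emph{interval} is a pair $[c^-,c^+]$ in $C(\M)$ with $c^-\leq c^+$. We call it \emph{admissible} if, at every vertex $v$,
\[\Delta_v[c^-,c^+]:=\sum_{\text{out-ports }\pi\text{ of }v}\ \max_{e\text{ at }\pi}c^+(e)\ -\sum_{\text{in-ports }\pi\text{ of }v}\ \min_{e\text{ at }\pi}c^-(e)\ \leq\ 1.\]
The admissible intervals form a poset under inclusion. Let $P(\M)$ be the connected component of $[0,0]$. Admissible intervals of $\M$ remain admissible in $\M'$, so $P(\M)\subset P(\M')$.

\begin{lemma}\label{lem:retract}
The map $[c^-,c^+]\mapsto[\rho c^-,\rho c^+]$ is an order-preserving retraction $P(\M')\to P(\M)$. In a linking, every $[c^-,c^+]\in P(\M')$ satisfies $\val_B(c^\pm)=0$ for every new block $B$.
\end{lemma}

\begin{proof}
For the first statement it suffices to show that $[\rho c^-,\rho c^+]$ is admissible. In a refinement, let $s$ be the star at $v$ that maximizes $\rho c^+$ at each out-port and minimizes $\rho c^-$ at each in-port. By \eqref{eq:minimax}, $\Delta_v[\rho c^-,\rho c^+]\leq\Delta_s[c^-,c^+]\leq1$.

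In a linking, write $\val_{vw}$ for the value on $B_{vw}$. For any admissible interval of $\M'$, \eqref{eq:minimax} gives
\begin{equation}\label{eq:link}
1\geq\Delta_v[\rho c^-,\rho c^+]+n_v\sum_w\big(\val_{vw}(c^+)-\val_{wv}(c^-)\big).
\end{equation}
Comparing maxima and minima with weighted averages shows that
\[\sum_v\mu(v)\Delta_v[\rho c^-,\rho c^+]\geq\sum_e\mu(e)\big(\rho c^+(e)-\rho c^-(e)\big)\geq0.\]
So if we multiply \eqref{eq:link} by $\mu(v)$ and sum over $v$, we get $1\geq L\sum_{v,w}(\val_{vw}(c^+)-\val_{vw}(c^-))$. The terms are non-negative integers and $L\geq2$, so they all vanish. Thus each $\val_{vw}$ is constant on each admissible interval, and hence it is zero throughout $P(\M')$. Now \eqref{eq:link} gives admissibility.
\end{proof}

\paragraph{Construction of the action.}
Let $\M_0$ have one vertex and two loops $a,b$ of weight $1$, each with its own pair of ports. Then $C(\M_0)=\Z^2$, and $P(\M_0)$ is the poset of vertices and edges of the square grid. Define $\M_1,\M_2,\ldots$ by alternately linking and refining. Put $C=\bigcup C(\M_k)$. The maps $\rho$ compose to give a map $\rho:C\to\Z^2$.

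Let $X$ be the inverse limit of the vertex sets. After a linking each vertex has several stars, so $X$ is a Cantor set. A point $x\in X$ inherits the ports of the vertices below it; we name each port after the port of the model in which it was created. A \emph{limit edge} is a sequence of edges $e_k$ of $\M_k$, starting at the stage where the first one was created, each lying over or equal to the previous one.

Each port of $x$ carries exactly one limit edge, namely the one selected by the stars that make up $x$. So $X$ is the vertex set of a directed graph. For each edge $e$ of a model, the limit edges over $e$ define a homeomorphism between two clopen subsets of $X$. By the linking steps, every connected component of this graph is dense.

Let $T_x$ be the tree of reduced paths starting at $x$, that is, the universal cover of the component of $x$. A path from $x$ is determined by its \emph{word}, the list of ports through which it passes. An edge of $T_x$ is determined by the words of its two ends. A \emph{section} $\sigma$ assigns to each $x$ a vertex or an edge of $T_x$, in such a way that the corresponding words are locally constant.

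Let $\W$ be the poset of sections, in which $\sigma'\leq\sigma$ if $\sigma'(x)$ is a face of $\sigma(x)$ for all $x$. Finitely many sections are constant on the pieces of a common clopen partition. They therefore lie in a subposet that is a finite product of face posets of finite trees, and such a product is contractible. Hence the order complex of $\W$ is connected and simply connected.

If $\gamma$ is a vertex-valued section, let $\bar\gamma(x)\in X$ be the endpoint of the path $\gamma(x)$. The sections for which $\bar\gamma$ is bijective form a countable group $\Gamma$ under concatenation. It acts on $\W$: the cell $(\gamma\sigma)(x)$ is obtained by following $\gamma(x)$ and then $\sigma(\bar\gamma x)$. The homeomorphisms $\bar\gamma$ form a topological full group $G$, and $\gamma\mapsto\bar\gamma^{-1}$ is a surjective homomorphism $\Gamma\to G$.

Every reduced path with distinct endpoints is a value of some involution in $\Gamma$, which exchanges small neighbourhoods of these endpoints. So the orbits of $G$ are the components of the graph, and $G$ is minimal. The limit edges over $a$ and over $b$ define two elements of $\Gamma$, which we again call $a$ and $b$.

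\begin{lemma}\label{lem:psi}
There is a homomorphism $\psi:\Gamma\to F_2$ that sends $a,b$ to a free basis.
\end{lemma}

\begin{proof}
For a vertex-valued section $\gamma$, let $c(\gamma)$ be its \emph{flow}. This function assigns to a limit edge the signed number of times that the paths $\gamma(x)$, for $x\in X$, traverse it. On a clopen set where the word of $\gamma$ is constant, the $i$-th edge of $\gamma(x)$ depends injectively on $x$ and ranges over a compact open set of limit edges. So $c(\gamma)$ is well defined and belongs to $C$.

For $\sigma\in\W$, let $\sigma^-(x)$ and $\sigma^+(x)$ be the tail and head of $\sigma(x)$, both equal to $\sigma(x)$ if this is a vertex. Then $c(\sigma^-)\leq c(\sigma^+)$, and the interval $[c(\sigma^-),c(\sigma^+)]$ grows with $\sigma$. Summing over the limit edges at a point $y\in X$, we find
\begin{equation}\label{eq:flow}
\sum_{e\text{ leaving }y}c(\sigma^+)(e)-\sum_{e\text{ entering }y}c(\sigma^-)(e)=1-\#\{x:\sigma(x)\text{ is a vertex over }y\}\leq1.
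\end{equation}
Suppose that $c(\sigma^\pm)\in C(\M_k)$ and that $\M_{k+1}$ is the refinement of $\M_k$. Then the left side of \eqref{eq:flow} is $\Delta_s$, where $s$ is the vertex of $\M_{k+1}$ below $y$. Every vertex lies below some $y$, so the interval is admissible in $\M_{k+1}$. As $\W$ is connected, the interval belongs to $P(\M_l)$ for all large $l$. By Lemma \ref{lem:retract}, we obtain an order-preserving map
\[\Phi:\W\to P(\M_0),\qquad\Phi(\sigma)=[\rho c(\sigma^-),\rho c(\sigma^+)].\]

We claim that $z=c(\gamma)$ lies in $C(\M_0)=\Z^2$ for every $\gamma\in\Gamma$. Suppose that $z\in C(\M_{k+1})$. Since $\bar\gamma$ is bijective, \eqref{eq:flow} says that $z$ has zero net flow at each point of $X$. Every star of $\M_{k+1}$ is realized by a point of $X$. Changing a star at one port, we see that $z$ is constant on the edges at each port, and hence on each block. If $\M_{k+1}$ is a refinement, this means that $z\in C(\M_k)$. If it is a linking, then $[z,z]\in P(\M_{k+1})$ by Lemma \ref{lem:retract}, and the same lemma shows that $z$ vanishes on the new blocks. Again $z\in C(\M_k)$, and the claim follows by induction.

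We have $c((\gamma\sigma)^\pm)=c(\gamma)+c(\sigma^\pm)$. So by the claim, $\Phi(\gamma\sigma)=c(\gamma)+\Phi(\sigma)$. The order complex of $P(\M_0)$ is the subdivided square grid. Its universal cover is the Cayley tree of $F_2$, and the lifts of the integer translations form the group $F_2$.

Since $\W$ is simply connected, $\Phi$ lifts to a map $\widetilde\Phi$ to this tree, sending the trivial section to the base vertex. For each $\gamma$ there is a unique $\psi(\gamma)\in F_2$ with $\widetilde\Phi\circ\gamma=\psi(\gamma)\circ\widetilde\Phi$, and $\psi$ is a homomorphism. Consider the section that assigns to each $x$ the outgoing edge over $a$. It lies above both the trivial section and $a$, and $\Phi$ maps it to the grid edge from $(0,0)$ to $(1,0)$. So $\psi(a)$ is the first standard generator, and likewise $\psi(b)$ is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
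It remains to show that $\psi$ factors through $G$. Let $\kappa\in\Gamma$ have $\bar\kappa=\mathrm{id}$, so that all its paths are closed. For a clopen set $A$, let $\kappa_A\in\Gamma$ agree with $\kappa$ on $A$ and consist of trivial paths elsewhere.

Fix $x\in X$ and $\gamma\in\{a,b\}$. Choose a point in the component of $x$ other than $x$ and $\bar\gamma x$, and write $\gamma(x)$ as the reduced product of two paths through this point. This gives a product $\theta$ of two involutions of $\Gamma$ that agrees with $\gamma$ near $x$. Since $F_2$ is torsion-free, $\psi(\theta)=1$. The element $\gamma\theta^{-1}$ consists of trivial paths near $x$, so it commutes with $\kappa_A$ for every clopen set $A$ in a small enough neighbourhood of $x$.

For such $A$, the element $\psi(\kappa_A)$ commutes with $\psi(a)$ and $\psi(b)$, so it is trivial. By compactness, $\kappa$ is a finite product of such elements $\kappa_A$. Hence $\psi(\kappa)=1$, and $G$ surjects onto $F_2$.
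\end{proof}

\end{document}
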